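\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fg{{\mathfrak f}}
\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem*{mainthry}{Theorem}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[A short proof of the wall crossing formula]{A short proof of the wall crossing formula for real central projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the wall crossing formula of Okonek and Teleman, which describes how the degree of a real central projection changes when its center passes through the projected submanifold. We follow one point of a fibre as the projection varies, and evaluate the Jacobian there. The resulting function is a local equation for the wall, its differential gives the canonical identification of the normal line, and its sign is the degree up to an additive constant. The proof uses Sard's theorem, the implicit function theorem and the derivative of a determinant. We also obtain a direct proof that the set of degrees has no gaps, and we close with two examples.
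\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A system of real equations can often be written as a fibre of a central projection of a submanifold of projective space. The absolute value of the degree of this projection then bounds the number of real solutions of a general such system from below. Eremenko and Gabrielov \cite{EG} used this method for the Wronski map, and Soprunova and Sottile \cite{SS} for sparse polynomial systems.

Unlike its complex counterpart, the real degree depends on the center of the projection. For rational functions this is classical \cite{Br}, \cite{Se}. For a real variety carrying a symmetric Ulrich sheaf of rank one, Agostini and Kummer \cite[Theorem B]{AK} express the degree as the signature of a matrix whose determinant is the Chow form. The general case, in which the submanifold is only assumed to be smooth and compact, is governed by the {\it wall crossing formula} of Okonek and Teleman \cite[Theorem 2.14]{OT}. The purpose of this article is to give a simpler proof of their formula, in the same generality. The contents are as follows.

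In the first section we fix the setting. Let $V$, $W$ be finite dimensional real vector spaces, and $X\subset\P(V)$ a compact submanifold with $\dim(X)=\dim(\P(W))$. A linear map $f:V\to W$ induces a projection $[f]_X:X\to\P(W)$, unless it lies on the {\it wall}
$$\cW_X:=\{f\in\Hom(V,W)\mid f(\xi)=0\hbox{ for some }\xi\in X\}\ .$$
Let $Y_\xi\subset V$ be the tangent space of the cone over $X$ along the line $\xi$. A smooth family of isomorphisms $\mu_\xi:\det(W)\to\det(Y_\xi)$ gives all these projections relative orientations, and hence degrees $\deg_\mu(f)\in\Z$. The Jacobian of $[f]_X$ at $\xi$ is the number
$$J(f,\xi)=\mu_\xi\circ\det(f|_{Y_\xi})\ .$$
This expression is smooth on all of $\Hom(V,W)\times X$, even where the projection is undefined.

The second section contains the proof. A point $f_0\in\cW_X$ is {\it regular} if it is surjective, annihilates exactly one line $\xi_0\in X$, and satisfies $\ker(f_0)\cap Y_{\xi_0}=\xi_0$. Near such a point we construct a smooth map $z_0$ with values in $X$ and $z_0(f_0)=\xi_0$, such that the function $h(f):=J(f,z_0(f))$ satisfies
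$$\cW_X=\{h=0\}\ ,\qquad \deg_\mu=\mathrm{const}+\sign(h)\ .$$
The key observation is that $\xi_0$ is a critical point of $J(f_0,\cdot)$. Therefore $h$ has the same differential at $f_0$ as the polynomial $J(\cdot,\xi_0)$, whose sign is the local degree at $\xi_0$. This shows at once that the wall is a smooth hypersurface at $f_0$, that the differential of $f\mapsto\det(f|_{Y_{\xi_0}})$ induces an isomorphism
$$\psi_{f_0}:N_0\to\Hom(\det(Y_{\xi_0}),\det(W))$$
on its normal line $N_0$, and that the following holds (see Theorem \ref{main}).

\begin{mainthry}[Okonek--Teleman]
Let $f_0\in\cW_X$ be regular, and let $(f_\tau)_{\tau\in N_0}$ be a smooth family through $f_0$ whose differential at $0$ is a right inverse of the quotient map $\Hom(V,W)\to N_0$. Put $\varepsilon(\tau):=\sign(\mu_{\xi_0}\circ\psi_{f_0}(\tau))$. If $\tau\ne0$ is small enough, then:
\begin{enumerate}
\item $f_\tau\notin\cW_X$, and $[f_\tau]_X$ is a local diffeomorphism at $\xi_0$,
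\item its local degree at $\xi_0$ equals $\varepsilon(\tau)$,
\item $\deg_\mu(f_\tau)-\deg_\mu(f_{-\tau})=2\varepsilon(\tau)$.
\end{enumerate}
\end{mainthry}

The only earlier proof known to us is the original one. It obtains the smoothness of the wall from an incidence manifold involving a Grassmannian, and builds $\psi_{f_0}$ from a chain of isomorphisms of determinant lines. It proves (2) first for affine families, and then in general by a connectedness argument in a Fr\'echet space. For (3) it replaces the given family by a specially constructed one which has a constant fibre. The function $h$ makes all these steps unnecessary.

No result of \cite{OT} is assumed here, but we do keep two of its ideas: the expression of the local degree as the sign of a determinant \cite[Lemma 2.11]{OT}, and the count over a regular value of $[f_0]_X$ lying outside $f_0(Y_{\xi_0})$. Following a regular fibre under perturbation is a standard device (compare \cite[\S1]{Mi}). Solving all equations but one and substituting into the last is familiar from Lyapunov--Schmidt reduction and from Poisson's formula for resultants.

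At the end of the second section we recover the difference formula and the parity and ``no gaps'' properties of the degree. In \cite{OT} the last two rest on a separate theorem about the irregular part of the wall, which we neither need nor reprove. The third section illustrates the method for a circle and for rational functions.

\section{Degrees and Jacobians}

\subsection{Degrees of relatively oriented maps}

Let $g:M\to M'$ be a smooth map between manifolds of equal dimension. A {\it relative orientation} of $g$ is an isomorphism $\nu:g^*\det(T_{M'})\to\det(T_M)$, taken up to multiplication by positive functions. The {\it local degree} at a regular point $p$ is
$$\deg_{\nu,p}(g):=\sign(\nu_p\circ\det(g_{*,p}))\ ,$$
where an endomorphism of a line is regarded as a real number. If both manifolds are closed and $M'$ is connected, the {\it degree} $\deg_\nu(g)$ is the sum of the local degrees over the fibre of any regular value. It is invariant under homotopies of the pair $(g,\nu)$. This is the classical description of the degree with twisted coefficients; see \cite{Ol}, and \cite[\S5]{Mi} for the oriented case.

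\subsection{The Jacobian of a central projection}

From now on $X\subset\P(V)$ is a compact smooth submanifold without boundary, of dimension $m$, and $\dim(W)=n:=m+1$. For $f\in\Hom(V,W)$ we write
$$[f]_X:X\setminus\P(\ker(f))\to\P(W)\ ,\qquad \xi\mapsto f(\xi)\ .$$

For $v,y\in V$ with $v\ne0$, let $\langle y\rangle_v$ be the velocity at $t=0$ of the curve $[v+ty]$ in $\P(V)$. If $\xi=[v]\in X$, the vectors $y$ for which $\langle y\rangle_v$ is tangent to $X$ form an $n$-dimensional space $Y_\xi\supset\xi$. These spaces are the fibres of a bundle $Y_X$. Let $\lambda$ be the tautological line bundle on $X$, and let $v^*\in\xi^\vee$ be dual to $v$. The rule
$$\langle y_1\rangle_v\wedge\dots\wedge\langle y_m\rangle_v\ \longmapsto\ (v^*)^{\otimes n}\otimes(v\wedge y_1\wedge\dots\wedge y_m)$$
is unchanged when $v$ and all $y_j$ are scaled by a common factor. It identifies $\det(T_X)$ with $(\lambda^\vee)^{\otimes n}\otimes\det(Y_X)$. We use the same rule on $\P(W)$, with $W$ in place of $Y_\xi$.

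\begin{dt}[\cite{OT}]
An {\it orientation parameter} is a line bundle isomorphism $\mu:X\times\det(W)\to\det(Y_X)$. The associated relative orientation $\nu(f,\mu)$ of $[f]_X$ is given at $\xi=[v]$ by
$$(f(v)^*)^{\otimes n}\otimes\delta\ \longmapsto\ (v^*)^{\otimes n}\otimes\mu_\xi(\delta)\ ,\qquad\delta\in\det(W)\ .$$
For $f\notin\cW_X$ we abbreviate $\deg_\mu(f):=\deg_{\nu(f,\mu)}([f]_X)$.
\end{dt}

We fix an orientation parameter $\mu$. Positive factors do not affect any sign below, so we may take $\mu$ smooth. For {\it every} pair $(f,\xi)\in\Hom(V,W)\times X$ put
$$J(f,\xi):=\mu_\xi\circ\det(f|_{Y_\xi})\ \in\ \End(\det(Y_\xi))=\R\ .$$

To write $J$ in coordinates, identify $W$ with $\R^n$ and let $e$ be the standard generator of $\det(W)$. Parameterize $X$ locally by $u\mapsto[x(u)]$, where $x$ is a smooth map from an open subset of $\R^m$ to $V\setminus\{0\}$. Then $(x,\partial_1x,\dots,\partial_mx)$ is a frame of $Y_X$, so $\mu(e)=\rho\; x\wedge\partial_1x\wedge\dots\wedge\partial_mx$ for a smooth function $\rho$ without zeros. Hence
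\begin{equation}\label{J}
J(f,[x])=\rho\,\det\big(fx,\ f\partial_1x,\ \dots,\ f\partial_mx\big)\ .
\end{equation}

\begin{lm}\label{jac}
Suppose $f(\xi)\ne0$. Then $[f]_X$ is a local diffeomorphism at $\xi$ if and only if $J(f,\xi)\ne0$, and in this case its local degree at $\xi$ is $\sign J(f,\xi)$.
\end{lm}

\begin{proof}
The projection maps $[v+ty]$ to $[f(v)+tf(y)]$, so its differential maps $\langle y\rangle_v$ to $\langle f(y)\rangle_{f(v)}$. The determinant of the differential therefore sends $(v^*)^{\otimes n}\otimes\omega$ to $(f(v)^*)^{\otimes n}\otimes\det(f|_{Y_\xi})(\omega)$, for $\omega\in\det(Y_\xi)$. Its composition with $\nu(f,\mu)$ is multiplication by $J(f,\xi)$.
\end{proof}

\section{Wall crossing}

\subsection{A local equation for the wall}

Let $\cW_X^0$ be the set of regular points of the wall. We fix $f_0\in\cW_X^0$. Thus $f_0$ is surjective, and
$$X\cap\P(\ker(f_0))=\{\xi_0\}\ ,\qquad \ker(f_0)\cap Y_{\xi_0}=\xi_0\ .$$
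In particular $f_0(Y_{\xi_0})$ is a hyperplane of $W$. Let
$$\Psi:\Hom(V,W)\to\Hom(\det(Y_{\xi_0}),\det(W))$$
be the differential at $f_0$ of the polynomial map $f\mapsto\det(f|_{Y_{\xi_0}})$. If $(v,y_1,\dots,y_m)$ is a basis of $Y_{\xi_0}$ with $v\in\xi_0$, then $f_0(v)=0$, and the Leibniz rule gives
\begin{equation}\label{Psi}
\Psi(\varphi)(v\wedge y_1\wedge\dots\wedge y_m)=\varphi(v)\wedge f_0(y_1)\wedge\dots\wedge f_0(y_m)\ .
\end{equation}
This is non-zero whenever $\varphi(v)\notin f_0(Y_{\xi_0})$. Hence
$$\ell(\varphi):=\mu_{\xi_0}\circ\Psi(\varphi)$$
is a non-zero linear form on $\Hom(V,W)$.

\begin{lm}\label{der}
Let $z$ be any smooth map from a neighborhood of $f_0$ to $X$ with $z(f_0)=\xi_0$. Then $f\mapsto J(f,z(f))$ vanishes at $f_0$, and its differential there is $\ell$.
\end{lm}

\begin{proof}
We have $J(f_0,\xi_0)=0$, and $\ell$ is by definition the differential of $J(\cdot,\xi_0)$ at $f_0$. By the chain rule it remains to see that $\xi_0$ is a critical point of $J(f_0,\cdot)$. The first column in (\ref{J}) vanishes at $(f_0,\xi_0)$. So at this point
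$$\partial_jJ=\rho\,\det\big(f_0\partial_jx,\ f_0\partial_1x,\ \dots,\ f_0\partial_mx\big)=0\ ,$$
because two columns coincide.
\end{proof}

\begin{pr}\label{local}
There exist an open neighborhood $\cU$ of $f_0$ in $\Hom(V,W)$, a smooth function $h:\cU\to\R$ and an integer $c$ such that:
\begin{enumerate}
\item $h(f_0)=0$, and the differential of $h$ at $f_0$ is $\ell$,
\item $\cW_X\cap\cU=\cW_X^0\cap\cU=h^{-1}(0)$,
\item $\deg_\mu(f)=c+\sign h(f)$ for all $f\in\cU\setminus\cW_X$.
\end{enumerate}
\end{pr}

\begin{proof}
By Sard's theorem, $[f_0]_X:X\setminus\{\xi_0\}\to\P(W)$ has a regular value $\zeta$ which is not contained in the hyperplane $f_0(Y_{\xi_0})$. For $f\in\Hom(V,W)$ put
$$Z(f):=\{\xi\in X\mid f(\xi)\subset\zeta\}\ .$$
This closed set consists of the fibre $[f]_X^{-1}(\zeta)$ and the points of $X$ annihilated by $f$. In coordinates it is given by $m$ equations in $m$ unknowns, namely $\pi fx(u)=0$, where $\pi:W\to W/\zeta$ is the quotient map. Call $\xi\in Z(f)$ {\it simple} if the derivative $(\pi f\partial_1x,\dots,\pi f\partial_mx)$ of this system is invertible at $\xi$, that is, if $f(Y_\xi)+\zeta=W$. For $\xi\in Z(f)$ the first column in (\ref{J}) lies in $\zeta$, so
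\begin{equation}\label{simple}
J(f,\xi)\ne0\quad\Longleftrightarrow\quad \xi\hbox{ is simple and }f(\xi)\ne0\ .
\end{equation}

All points of $Z(f_0)$ are simple: $\xi_0$ because $\zeta\not\subset f_0(Y_{\xi_0})$, and the others because $J\ne0$ there by Lemma \ref{jac}. They are therefore isolated, and $Z(f_0)$ is a finite set $\{\xi_0,\dots,\xi_k\}$. By the implicit function theorem there are disjoint open sets $O_i\ni\xi_i$ such that, for $f$ near $f_0$, the set $Z(f)\cap O_i$ consists of one simple point $z_i(f)$, which depends smoothly on $f$. The compact set $X\setminus\bigcup O_i$ misses $Z(f_0)$, hence also $Z(f)$ for $f$ near $f_0$. So on a small neighborhood $\cU$ of $f_0$ we have
$$Z(f)=\{z_0(f),\dots,z_k(f)\}\ .$$
Shrink $\cU$ so that its elements are surjective, and so that for each $i\geq1$ the function $J(f,z_i(f))$ keeps the sign $\varepsilon_i=\pm1$ which it has at $f_0$. Define
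$$h(f):=J(f,z_0(f))\ ,\qquad c:=\varepsilon_1+\dots+\varepsilon_k\ .$$

(1) This is Lemma \ref{der}.

(2) A point of $X$ annihilated by $f\in\cU$ belongs to $Z(f)$. By (\ref{simple}) it can only be $\xi=z_0(f)$, and this point is annihilated exactly when $h(f)=0$. In that case $\dim f(Y_\xi)\geq m$ since $\xi$ is simple, so $\ker(f)\cap Y_\xi=\xi$ and $f$ is regular.

(3) If $h(f)\ne0$, then $Z(f)$ is the fibre of $[f]_X$ over $\zeta$. By Lemma \ref{jac} this fibre is regular, with local degrees $\sign h(f),\varepsilon_1,\dots,\varepsilon_k$.
\end{proof}

Since $\ell\ne0$, the wall is a smooth hypersurface at $f_0$, with tangent space $\ker(\ell)=\ker(\Psi)$. Thus $\Psi$ descends to an isomorphism
$$\psi_{f_0}:N_0\to\Hom(\det(Y_{\xi_0}),\det(W))$$
on the normal line $N_0:=\Hom(V,W)/T_{f_0}\cW_X^0$.

\begin{re}
This is the isomorphism $\psi_{f_0}$ of \cite{OT}, sign included. There the class of $\varphi$ is sent to the tensor product of the map $\xi_0\to W/f_0(Y_{\xi_0})$ induced by $\varphi$ with the determinant of the map $Y_{\xi_0}/\xi_0\to f_0(Y_{\xi_0})$ induced by $f_0$. The factors $\xi_0$ and $W/f_0(Y_{\xi_0})$ are placed first in $\det(Y_{\xi_0})$ and $\det(W)$. On a basis this is exactly (\ref{Psi}).
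\end{re}

\subsection{The jump of the degree}

\begin{thry}[Wall crossing formula]\label{main}
Let $f_0\in\cW_X^0$, with $\xi_0$ and $N_0$ as above. Let $\fg:N_0\to\Hom(V,W)$, $\tau\mapsto f_\tau$, be a smooth map with $\fg(0)=f_0$, such that $\fg_{*,0}$ is a right inverse of the quotient map $\Hom(V,W)\to N_0$. If $\tau\ne0$ is small enough, then:
\begin{enumerate}
\item $f_\tau\notin\cW_X$, and $[f_\tau]_X$ is a local diffeomorphism at $\xi_0$,
\item $\deg_{\nu(f_\tau,\mu),\xi_0}([f_\tau]_X)=\sign(\mu_{\xi_0}\circ\psi_{f_0}(\tau))$,
\item $\deg_\mu(f_\tau)-\deg_\mu(f_{-\tau})=2\sign(\mu_{\xi_0}\circ\psi_{f_0}(\tau))$.
\end{enumerate}
\end{thry}

\begin{proof}
The functions $h$ and $J(\cdot,\xi_0)$ both vanish at $f_0$ and have differential $\ell$ there. By hypothesis $\ell(\fg_{*,0}(\tau))=\mu_{\xi_0}\circ\psi_{f_0}(\tau)$, which is a non-zero linear form on the line $N_0$. Hence, for small $\tau\ne0$,
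$$\sign h(f_\tau)=\sign J(f_\tau,\xi_0)=\sign(\mu_{\xi_0}\circ\psi_{f_0}(\tau))\ne0\ .$$
Proposition \ref{local}(2) gives $f_\tau\notin\cW_X$, and Lemma \ref{jac} gives the rest of (1) and (2). Proposition \ref{local}(3), applied to $f_\tau$ and $f_{-\tau}$, gives (3).
\end{proof}

\begin{re}
The argument also applies where several sheets of the wall meet. Let $f_0$ be any linear map such that $B:=X\cap\P(\ker(f_0))$ is finite and $\ker(f_0)\cap Y_\xi=\xi$ for all $\xi\in B$. In the proof of Proposition \ref{local}, choose $\zeta$ outside all the hyperplanes $f_0(Y_\xi)$, $\xi\in B$, and treat each $\xi\in B$ like $\xi_0$. One obtains functions $h_\xi$ vanishing at $f_0$, with the same non-zero differentials there as the $J(\cdot,\xi)$. Near $f_0$ the wall is the union of their zero sets, and
$$\deg_\mu=c+\sum_{\xi\in B}\sign(h_\xi)\ .$$
Surjectivity is not needed for this; it served only to show that nearby points of the wall are regular.
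\end{re}

\subsection{The values of the degree map}

The following two statements are \cite[Theorem 2.16, Corollary 2.19]{OT}.

\begin{co}[Difference formula]
Let $(g_t)_{t\in[0,1]}$ be a smooth path in $\Hom(V,W)$ with end points off the wall. Assume that it meets the wall only at regular points, and transversally. Let $t_1,\dots,t_r$ be the crossing times, and $\xi_i\in X$ the line annihilated by $g_{t_i}$. Then
$$\deg_\mu(g_1)-\deg_\mu(g_0)=2\sum_{i=1}^r\sign\big(\mu_{\xi_i}\circ\psi_{g_{t_i}}([\dot g_{t_i}])\big)\ ,$$
where $[\dot g_{t_i}]$ is the class of the velocity in the normal line.
\end{co}

\begin{proof}
The degree is constant between crossings. Let $h$ be the function given by Proposition \ref{local} at $g_{t_i}$. Then $h(g_t)$ vanishes at $t_i$ with derivative $\mu_{\xi_i}\circ\psi_{g_{t_i}}([\dot g_{t_i}])\ne0$, so the degree jumps by twice the sign of this number.
\end{proof}

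\begin{co}\label{gaps}
The values of $\deg_\mu$ all have the same parity. If $a$ is a value, then so are $-|a|,-|a|+2,\dots,|a|$.
\end{co}

\begin{proof}
Let $f\notin\cW_X$ have degree $a$, and let $\zeta=[w]$ be a regular value of $[f]_X$. Define $Z(\cdot)$ and $\pi$ as in the proof of Proposition \ref{local}. Write $Z(f)=\{[v_1],\dots,[v_k]\}$ with $f(v_i)=w$.

By (\ref{simple}), $Z(f)$ is the zero set of a transversal section of the bundle $\Hom(\lambda,W/\zeta)\simeq(\lambda^\vee)^{\oplus m}$, namely the one defined by $\pi f$. The top Stiefel--Whitney class counts such zeros modulo 2. So $a\equiv k\equiv\langle w_1(\lambda)^m,[X]\rangle$ modulo 2, independently of $f$.

For the second claim choose $\beta\in V^\vee$ such that the numbers $\beta(v_i)$ are positive and pairwise distinct. A small general perturbation of $\alpha\circ f$ will do, where $\alpha\in W^\vee$ and $\alpha(w)=1$. Put $g_t(y):=f(y)-t\beta(y)w$. Then $Z(g_t)=Z(f)$. At $[v_i]$, replacing $f$ by $g_t$ multiplies the first column in (\ref{J}), which lies in $\zeta$, by $1-t\beta(v_i)$, and changes the other columns by elements of $\zeta$. Hence, if $t$ differs from all $1/\beta(v_i)$, then $g_t\notin\cW_X$, the value $\zeta$ is regular for $[g_t]_X$, and
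$$\deg_\mu(g_t)=\sum_{i=1}^k\sign(1-t\beta(v_i))\,\sign J(f,[v_i])\ .$$
As $t$ increases from $0$, the terms change sign one at a time. So the degree passes from $a$ to $-a$ in steps of $\pm2$.
\end{proof}

\section{Examples}

\subsection{Projecting a circle}

Let $X\subset\P^2_\R$ be parameterized by $x(u)=(1,\cos u,\sin u)$, and put $\mu(e)=x\wedge x'$. The projection from the point $(a,b)$ of the affine plane is induced by $f_{a,b}(x_0,x_1,x_2)=(x_1-ax_0,\,x_2-bx_0)$, and
$$J(f_{a,b},[x(u)])=1-a\cos u-b\sin u\ .$$
The map $f_{1,0}$ is a regular point of the wall, with $\xi_0=[x(0)]$. For $\zeta=[1:0]$ the set $Z(f_{a,b})$ is given by $\sin u=b$. With $r:=\sqrt{1-b^2}$ we find, near $(a,b)=(1,0)$,
$$h(f_{a,b})=r(r-a)\ ,\qquad c=1\ ,\qquad J(f_{a,b},\xi_0)=1-a\ .$$
So the degree is $2$ inside the circle and $0$ outside. The degree jumps when the center crosses the circle, whereas the local degree at $\xi_0$ jumps when it crosses the line $a=1$. Here Lemma \ref{der} expresses the fact that these two curves are tangent.

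\subsection{Rational functions}

Let $X\subset\P^d_\R$, $d\geq2$, be the rational normal curve, with $x(u)=(1,u,\dots,u^d)$. Put $\mu(e)=(1+u^2)^{1-d}\,x\wedge x'$. In terms of $s=1/u$ and $\tilde x=s^dx$ this equals $-(1+s^2)^{1-d}\,\tilde x\wedge\partial_s\tilde x$, so it defines an orientation parameter on all of $X$. A linear map $f:\R^{d+1}\to\R^2$ is a pair $(p,q)$ of polynomials of degree at most $d$, and
$$J=(1+u^2)^{1-d}(pq'-p'q)\ .$$
Suppose that $q$ has degree $d$, that its real roots are simple, and that $p$ vanishes at none of them. Counting over $\zeta=[1:0]$ gives
$$\deg_\mu(p,q)=\sum_{u\in\R,\ q(u)=0}\sign\big(p(u)q'(u)\big)\ ,$$
the Cauchy index of $p/q$. When a simple root of $p$ passes through a root of $q$, exactly one term changes sign. If all roots of $q$ are real and $p=q'$, the degree is $d$. Corollary \ref{gaps} then yields the values $-d,-d+2,\dots,d$ known from Brockett's theorem \cite{Br}, \cite{Se}.

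\end{document}
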